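\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\fO{\mathfrak{O}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\ua{{\underline{a}}}
\def\ub{{\underline{b}}}
\def\ut{{\underline{t}}}
\def\ux{{\underline{x}}}
\def\ord{\operatorname{ord}}
\def\Pic{\operatorname{Pic}}

\title[Moments in characteristic two]{The first four moments of quadratic $L$-functions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

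\begin{document}

\begin{abstract}
We evaluate the second, third and fourth moments of the central values of quadratic $L$-functions over an arbitrary global field of characteristic two, with no condition on the size of the constant field. The results agree with the conjecture of Conrey, Farmer, Keating, Rubinstein and Snaith. For the second and third moments we save a power of the conductor. For the fourth moment we obtain all terms of the conjectured polynomial of degree ten except the constant term. The proofs rest on a functional equation for a double Dirichlet series, in which the degree of a logarithmic differential takes over the role of quadratic reciprocity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a global function field of genus $g$ with constant field $\F_q$. For a positive integer $k$, consider the moment
\begin{equation}\label{eq:moment}
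\sum_{\chi}L(\tfrac12,\chi)^k,
\end{equation}
where $\chi$ runs through the quadratic idele class characters of $F$ whose conductor has norm $X$. Following Keating and Snaith \cite{KS} and Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}, one expects \eqref{eq:moment} to be close to $X$ times an explicit polynomial of degree $k(k+1)/2$ in $\log X$. For odd $q$ this conjecture was written down by Andrade and Keating \cite{AK}.

Over $\Q$, asymptotic formulas are due to Jutila \cite{J} for $k=1,2$ and to Soundararajan \cite{So} for $k=3$. For $k=4$, Shen and Stucky \cite{SS} obtained four of the eleven coefficients by developing a method of Li \cite{Li}. Over $\F_q(T)$ in odd characteristic, Florea treated $k=2,3$ with the error $O(X^{k/4+\epsilon})$ in \cite{F1}, and found three coefficients for $k=4$ in \cite{F2}. See also \cite{D} for a secondary term in the third moment and \cite{DPP} for a weighted fourth moment. All moments are known when $q$ is odd and large in terms of $k$ (\cite{BDPW}, \cite{MPPRW}).

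These works use either the quadratic reciprocity law, which turns the sum over $\chi$ into another $L$-function, or the tameness of double covers. Neither is available when $q$ is even. The characters then come from Artin--Schreier equations, and all their ramification is wild. First moments over $\F_q(T)$ were computed in this case by Chen \cite{Ch} and by Bae and Jung \cite{BJ}, and a thin subfamily attached to prime polynomials was studied in \cite{ABJ}. MacMillan \cite{M} formulated the conjecture for all $k$ in even characteristic. We have not found a proof for any $k\ge2$ in the literature.

In this paper, we prove the conjectured asymptotic formula for $k=2,3,4$, for every $F$ of characteristic two.

To state the results, assume from now on that $q$ is even, and fix a finite set $S$ of places of $F$, possibly empty. The conductor of a quadratic character has the form $2\fm_\chi$ with an effective divisor $\fm_\chi$ (Lemma \ref{lem:local}). Put $n(\chi):=\deg\fm_\chi$. For $n\ge1$, let $\cF_n$ be the set of quadratic characters with $n(\chi)=n$ which are ramified at all places of $S$, and set
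\[
X:=q^{2n},\qquad N:=n+g-1.
\]
For example, $F=\F_q(T)$ and $S=\{\infty\}$ give the ramified imaginary quadratic fields of genus $n-1$.

For a place $v$ and a variable $x$, write $q_v:=q^{\deg v}$ and $x_v:=x^{\deg v}$. With the convention that $\chi(v)=0$ at ramified places, we set
\[
\zeta(x):=\prod_v(1-x_v)^{-1},\quad \cL(x,\chi):=\prod_v(1-\chi(v)x_v)^{-1},\quad \varrho:=\lim_{x\to1/q}(1-qx)\zeta(x).
\]
Thus $L(s,\chi)=\cL(q^{-s},\chi)$. For $\ux=(x_1,\dots,x_k)$, the shifted moment is
\[
M_n(\ux):=\sum_{\chi\in\cF_n}\prod_{i=1}^k\cL(x_i,\chi).
\]
Define $A_v=A_v(\ux)$ and $B_v=B_v(\ux)$ by
\begin{equation}\label{eq:AB}
A_v\pm B_v=\prod_{i=1}^k(1\mp x_{i,v})^{-1}\quad(v\notin S),\qquad A_v=B_v=0\quad(v\in S),
\end{equation}
and let $\cR$ be the meromorphic continuation of
\[
\cR(\ux):=2\varrho\prod_v(1-q_v^{-1})\bigl(A_v(\ux)+q_v^{-1}\bigr).
\]
For $I\subset\{1,\dots,k\}$, let $\ux^I$ be obtained from $\ux$ by replacing $x_i$ with $x_i^*:=1/(qx_i)$ for each $i\in I$. The recipe of \cite{CFKRS} predicts that $M_n$ is approximated by
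\begin{equation}\label{eq:recipe}
\cC_n:=\sum_I\cC_{n,I},\qquad \cC_{n,I}(\ux):=X\,\cR(\ux^I)\prod_{i\in I}(qx_i^2)^{N}.
\end{equation}
This sum is holomorphic near the torus $|x_1|=\dots=|x_k|=q^{-1/2}$. At the central point it equals $XP_k(n)$, where $P_k$ is a polynomial of degree $k(k+1)/2$ (see \S\ref{sec:recipe}).

Our main result concerns the fourth moment.

\begin{thm}\label{thm:four}
Let $k=4$. Then $M_n(\ux)=\cC_n(\ux)+O(X)$ uniformly for $|x_1|=\dots=|x_4|=q^{-1/2}$. In particular,
\[
\sum_{\chi\in\cF_n}L(\tfrac12,\chi)^4=XP_4(n)+O(X).
\]
\end{thm}

This confirms ten of the eleven coefficients of $P_4$. We do not reach the constant term, and we prove nothing for $k\ge5$; see Remark \ref{rem:limit}. For the lower moments we obtain the whole polynomial.

\begin{thm}\label{thm:low}
Let $k=2$ or $3$. Put $\theta_k:=k/4$ if $g=0$, and $\theta_k:=(k+2)/6$ if $g>0$. Then $M_n(\ux)=\cC_n(\ux)+O(X^{\theta_k+\epsilon})$ uniformly for $|x_1|=\dots=|x_k|=q^{-1/2}$. In particular,
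\[
\sum_{\chi\in\cF_n}L(\tfrac12,\chi)^k=XP_k(n)+O(X^{\theta_k+\epsilon}).
\]
\end{thm}

For $g=0$ these are the exponents which \cite{F1} gives in odd characteristic. The implied constants depend only on $F$, $S$ and $\epsilon$.

We now describe the method and its sources. The first step is Fourier inversion on the idele class group modulo squares. This device goes back to Labesse and Langlands \cite{LL}. Over number fields, Kim, Tsuzuki and Wakatsuki \cite{KTW} used it to write Shintani's double zeta function as a sum of Euler products indexed by quadratic characters, and so to find a further functional equation.

In characteristic two, the inversion turns the sum over $\chi$ into a sum over $f\in F^\times/(F^\times)^2$. The term of $f$ counts the divisors $\fm$ such that $df/f$ vanishes on $2\fm$. A nonzero differential has degree $2g-2$, so passing to the complementary divisor gives a functional equation (Theorem \ref{thm:fe}). The switch of divisors resembles the one in the asymptotic large sieve \cite{CIS}.

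For $k=4$ the dual sum is again a fourth moment, and we need a bound for it with no loss. We enlarge the modulus by the square of a prime and use positivity. This is the idea of Li \cite{Li}, which has a precursor in \cite{HB}. We apply it after multiplying two $L$-functions by the Weyl denominator of $\mathrm{Sp}(4)$. Such a factor produces irreducible symplectic characters (compare \cite{BG}, \cite{BDPW}), and here it removes all logarithms from the estimates. The passage to primitive characters is by a truncated M\"obius sum, as in \cite{So}.

The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and recalls the properties of the predicted main term. Section \ref{sec:square} treats local and global square classes. In Section \ref{sec:double} we introduce the double Dirichlet series, prove its functional equation and compute its principal part. Theorems \ref{thm:four} and \ref{thm:low} are proved in Section \ref{sec:moments}.

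\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The letters $\fb,\fd,\fm,\fn$ denote effective divisors. We write $|\fd|:=q^{\deg\fd}$, and $v\mid\fd$ means that $v$ lies in the support of $\fd$. The number of such places is $\omega(\fd)$, and $\mu$ is the M\"obius function. There are $O(q^j)$ effective divisors of degree $j$, and $c^{\omega(\fd)}\ll|\fd|^\epsilon$ for each fixed $c$.

The letters $c$ and $\delta$ denote positive constants depending only on $F$ and $S$, and $\epsilon$ denotes an arbitrarily small positive number. All three may change from line to line.

We set $t_i:=q^{1/2}x_i$, so that $x_i\mapsto x_i^*$ becomes $t_i\mapsto t_i^{-1}$. Let $\T$ be the torus $|t_1|=\dots=|t_k|=1$. For $\ua\in\Z^k$, put
\[
|\ua|:=\sum_ia_i,\qquad \|\ua\|:=\sum_i|a_i|,\qquad \ut^{\ua}:=\prod_it_i^{a_i}.
\]
Near $\T$, our functions $H(\ux)$ will have poles only along divisors $t_it_j^{\pm1}=1$. We denote by $H[\ua]$ the coefficient of $\ut^{\ua}$ in the Laurent expansion of $H$ on a torus close to $\T$ with
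\begin{equation}\label{eq:order}
1>|t_1|>|t_2|>\dots>|t_k|.
\end{equation}

\begin{lem}\label{lem:cauchy}
Let $U$ be an open neighborhood of $\T$, and let $H$ be holomorphic on $U$.
\begin{itemize}
\item[(i)] $H[\ua]\ll q^{-\delta\|\ua\|}\sup_U|H|$, with constants depending on $U$.
\item[(ii)] If $W$ is a nonzero Laurent polynomial and $U'\subset U$ is compact, then $\sup_{U'}|H|\ll\sup_U|WH|$, with a constant independent of $H$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Cauchy's inequality. Each point of $U'$ is the center of a small one-dimensional disc on whose boundary $W$ has no zero, and nearby translates of the disc have the same property. Hence (ii) follows from the maximum principle and compactness.
\end{proof}

\subsection{$L$-functions}

The following facts are classical; see \cite{R}. The function $\zeta(x)$ is rational. Its poles are simple and lie at $x=1$ and $x=1/q$. Its $2g$ zeros lie on $|x|=q^{-1/2}$, and
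\begin{equation}\label{eq:zetafe}
\zeta(1/(qx))=(qx^2)^{1-g}\zeta(x).
\end{equation}

By a \emph{character} we mean a continuous idele class character $\chi$ with $\chi^2=1$. The two characters $v\mapsto(\pm1)^{\deg v}$ are called \emph{constant}, and their $L$-functions are $\zeta(\pm x)$. For any other character, $\cL(x,\chi)$ is a polynomial of degree $2(n(\chi)+g-1)$. By Weil's theorem its zeros lie on $|x|=q^{-1/2}$, and consequently
\begin{equation}\label{eq:weil}
\sum_{\deg v=l}\chi(v)\ll\min\bigl(q^l,(n(\chi)+1)q^{l/2}\bigr).
\end{equation}
For every character,
\begin{equation}\label{eq:Lfe}
\cL(x,\chi)=(qx^2)^{n(\chi)+g-1}\cL(1/(qx),\chi).
\end{equation}
The sign is $+1$ because, for $\chi\neq1$, the function $\zeta(x)\cL(x,\chi)$ is the zeta function of a quadratic extension.

We set
\[
p(x):=(1-x^2)(1-q^2x^2).
\]
Then $p(x)=(qx^2)^2p(1/(qx))$, and $p(x)\cL(x,\chi)$ is a polynomial for all $\chi$.

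\subsection{The predicted main term}\label{sec:recipe}

For $v\notin S$, the $v$-factor of $\cR$ is $1+\sum_{i\le j}x_{i,v}x_{j,v}+O(q_v^{-2}+\max_i|x_{i,v}|^4)$. Hence
\begin{equation}\label{eq:RA}
\cR(\ux)=\frac{\cA(\ux)}{\Pi(\ux)},\qquad \Pi(\ux):=\prod_{1\le i\le j\le k}(1-qx_ix_j),
\end{equation}
where $\cA$ is holomorphic for $|x_i|<q^{-1/4}$ and positive at the central point.

The function $\cC_n\prod_it_i^{-N}$ is invariant under permutations and inversions of the $t_i$. Near $\T$ it has at most simple poles, and they lie along the mirrors $t_i=\pm1$ and $t_it_j^{\pm1}=1$ $(i\ne j)$ of this group. A function invariant under a reflection cannot have a simple pole along the mirror. So $\cC_n$ is holomorphic near $\T$.

By l'H\^opital's rule, the value $P_k(n)$ of $\cC_n/X$ at the central point is a polynomial in $n$. The standard evaluation of such sums (\cite{KS}, \cite{CFKRS}) gives its leading term as
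\[
\cA(q^{-1/2},\dots,q^{-1/2})\,(2n)^{k(k+1)/2}\prod_{j=1}^k\frac{j!}{(2j)!}.
\]

By \eqref{eq:Lfe}, the function $(M_n-\cC_n)\prod_it_i^{-N}$ is invariant under each inversion $t_i\mapsto t_i^{-1}$. We also have the crude bound
\begin{equation}\label{eq:crude}
M_n-\cC_n\ll q^{cn}\quad\text{on a fixed neighborhood of }\T.
\end{equation}
For $M_n$ this follows from Weil's theorem and \eqref{eq:count} below. For $\cC_n$, clear the denominators and apply Lemma \ref{lem:cauchy} (ii).

\section{Square classes in characteristic two}\label{sec:square}

\subsection{Square classes (Local)}

Let $\fO_v$ be the ring of integers of $F_v$, let $\pi$ be a prime element, and put $G_v:=F_v^\times/(F_v^\times)^2$. The map $f\mapsto df/f$ is an injective homomorphism on $G_v$. We define
\[
b_v(f):=\tfrac12\ord_v(df/f),\qquad U_v^j:=\{f\in G_v\mid b_v(f)\ge j\}\quad(j\ge0),
\]
with $b_v(1)=\infty$.

\begin{lem}\label{lem:local}
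If $\ord_vf$ is odd, then $b_v(f)=-\frac12$. Otherwise $b_v(f)\in\Z_{\ge0}\cup\{\infty\}$. The group $U_v^0$ is the image of $\fO_v^\times$, and $[U_v^0:U_v^j]=q_v^j$. The conductor exponent of a character of $G_v$ is $2j$, where $j$ is minimal such that the character is trivial on $U_v^j$.
\end{lem}

\begin{proof}
The residue field is perfect, so we can write $f=\alpha^2+\pi\beta^2$. Then $df=\beta^2\,d\pi$. If $\ord_vf$ is odd, it equals $\ord_v(\pi\beta^2)$, and $b_v(f)=-\frac12$. If it is even, then $f=\alpha^2(1+\pi\gamma^2)$ with $\gamma\in\fO_v$, and $b_v(f)=\ord_v\gamma$.

It follows that the coefficient of $\pi^{2j}d\pi$ in $df/f$ identifies $U_v^j/U_v^{j+1}$ with the residue field. It also follows that $U_v^j$ lies in the image of $1+\pi^{2j+1}\fO_v$. Conversely, a unit congruent to $1$ modulo $\pi^{2j}$ lies in $U_v^j$, because $d(\pi^{2j}u)=\pi^{2j}du$. So the unit groups of levels $2j$ and $2j+1$ both have image $U_v^j$.
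\end{proof}

\subsection{Square classes (Global)}

Put $G:=F^\times/(F^\times)^2$. If $f\in G$ is not trivial, then $df/f$ is a nonzero differential, and therefore
\begin{equation}\label{eq:product}
\sum_vb_v(f)\deg v=g-1.
\end{equation}
Let $D_f$ be the sum of the places at which $f$ has odd order.

\begin{lem}\label{lem:inversion}
Let $D$ be a sum of distinct places, none of which divides $\fm=\sum_vm_vv$. Then
\[
\sum_{\fm_\chi\le\fm}\chi(D)=2|\fm|\cdot\#\{f\in G\mid D_f=D,\ b_v(f)\ge m_v\text{ for all }v\mid\fm\}.
\]
For given $D$, at most $\#\Pic(F)[2]$ classes $f$ satisfy $D_f=D$.
\end{lem}

\begin{proof}
Consider the natural map $\iota_\fm:G\to\bigoplus_vG_v/U_v^{m_v}$. By Lemma \ref{lem:local}, the characters with $\fm_\chi\le\fm$ are the characters of its cokernel.

For $\fm=0$ the cokernel is $\Pic(F)/2\Pic(F)$. Since every constant is a square, the kernel is isomorphic to $\Pic(F)[2]$. This gives the last assertion. As $\Pic(F)$ is the product of $\Z$ and a finite group, the ratio $\#\operatorname{coker}/\#\ker$ equals $2$ for $\iota_0$. The target of $\iota_\fm$ maps onto that of $\iota_0$ with a kernel of order $|\fm|$, so the ratio equals $2|\fm|$ for $\iota_\fm$.

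The character sum is $\#\operatorname{coker}\iota_\fm$ if $D$ lies in the image of $\iota_\fm$, and zero otherwise. In the first case $D$ has exactly $\#\ker\iota_\fm$ preimages, and these form the set in the statement.
\end{proof}

Taking $D=0$ and summing over $\fm$, we obtain
\begin{equation}\label{eq:count}
\#\{\chi\mid n(\chi)=r\}\ll q^{2r}.
\end{equation}

\section{The double Dirichlet series}\label{sec:double}

\subsection{Functional equation}

For a squarefree divisor $\fd$, we define the formal power series
\[
Z_\fd(\ux,w):=\sum_{m\ge0}M_{\fd,m}(\ux)\,w^m,\qquad
M_{\fd,m}:=\sum_{\deg\fm=m}\ \sum_{\fm_\chi\le\fm}\ \prod_{v\nmid\fd+\fm}\bigl(A_v+\chi(v)B_v\bigr).
\]
Then
\begin{equation}\label{eq:sieve}
M_n=\sum_{\deg\fd\le n}\mu(\fd)\,M_{\fd,n-\deg\fd}.
\end{equation}
Indeed, the product depends only on $\chi$ and $\fn=\fd+\fm$, and the sum of $\mu(\fd)$ over $\fd\le\fn-\fm_\chi$ vanishes unless $\fn=\fm_\chi$. In that case \eqref{eq:AB} shows that the product is $\prod_i\cL(x_i,\chi)$ if $\chi\in\cF_n$, and zero otherwise.

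We introduce a variable $y$ and dual variables by
\[
w=q^{-1}y^2,\qquad w':=q^{-1}y^{-2},\qquad x_i':=yx_i.
\]
Set $C_v:=1+(A_v-1)(1-y_v^2)$ and
\[
\phi_v(\chi):=\begin{cases}
C_v&\text{if }v\mid\fm_\chi,\\
1+(1-q_v^{-1})(A_v-1)+\chi(v)(1-w_v')y_vB_v&\text{if }v\nmid\fm_\chi.
\end{cases}
\]
The quantities $A_v$, $y_vB_v$ and $C_v$ are power series in $\ux'$ and $y^{-1}$, except that $C_v=y_v^2$ for $v\in S$.

\begin{thm}\label{thm:fe}
We have
\begin{multline}\label{eq:fe}
Z_\fd(\ux,w)-2\zeta(y^2)\prod_{v\nmid\fd}C_v\\
=y^{2g-2}\Bigl\{\zeta(w')\sum_\chi (w')^{n(\chi)}\prod_{v\nmid\fd}\phi_v(\chi)-2\zeta(y^{-2})\Bigr\},
\end{multline}
where $\chi$ runs through all characters. The meaning is that every monomial $\ux^{\ua}y^l$ has the same coefficient on both sides, when the left side is expanded in $\ux$ and $y$, and the right side in $\ux'$ and $y^{-1}$.
\end{thm}

\begin{proof}
During this proof we redefine $(A_v,B_v):=(1,0)$ for $v\mid\fd$. Then $C_v=\phi_v(\chi)=1$ at these places, and the conditions $v\nmid\fd$ may be dropped. For local data $(\alpha_v,\beta_v,\gamma_v)$, consider
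\[
Z(\alpha,\beta,\gamma;w):=\sum_\fm w^{\deg\fm}\sum_{\fm_\chi\le\fm}\ \prod_{v\nmid\fm}\bigl(\alpha_v+\chi(v)\beta_v\bigr)\prod_{v\mid\fm}\gamma_v .
\]
Expanding the first product and applying Lemma \ref{lem:inversion}, we get
\begin{equation}\label{eq:poisson}
Z(\alpha,\beta,\gamma;w)=2\sum_{f\in G}\prod_v\Phi_v(b_v(f)),
\end{equation}
where
\[
\Phi_v(-\tfrac12)=\beta_v,\qquad \Phi_v(b)=\alpha_v+\gamma_v\sum_{j=1}^{b}(q_vw_v)^j\quad(0\le b\le\infty).
\]

We use this for $Z_\fd=Z(A,B,1;w)$ and for $Z':=Z(A,yB,C;w')$, and we call the local functions $\Phi_v$ and $\Phi_v'$ respectively. In both cases the term of $f$ has order at least $\deg D_f$ in $\ux$. So only finitely many $f$ contribute to any one coefficient.

Put $z:=y_v^{-2}=q_vw_v'$. For an integer $b\ge0$ we have $z^b=1+(1-z^{-1})\sum_{j=1}^bz^j$, and hence
\[
z^b\,\Phi_v(b)=(A_v-1)z^b+1+\sum_{j=1}^bz^j=A_v+C_v\sum_{j=1}^bz^j=\Phi_v'(b).
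\]
The identity $y_v^{-2b}\Phi_v(b)=\Phi_v'(b)$ also holds for $b=-\frac12$. By \eqref{eq:product}, every $f\ne1$ therefore satisfies
\[
\prod_v\Phi_v(b_v(f))=y^{2g-2}\prod_v\Phi_v'(b_v(f)).
\]
For $f=1$ we find $\Phi_v(\infty)=C_v/(1-y_v^2)$ and $\Phi'_v(\infty)=1/(1-y_v^{-2})$. These give the two subtracted terms in \eqref{eq:fe}.

It remains to carry out the sum over $\fm\ge\fm_\chi$ in $Z'$ for fixed $\chi$. We take out the factor $\zeta(w')(w')^{n(\chi)}$. What is left at a ramified place is $C_v$. At an unramified place it is
\[
(1-w_v')\bigl(A_v+\chi(v)y_vB_v\bigr)+w_v'C_v,
\]
which equals $\phi_v(\chi)$ because $w_v'C_v=w_v'A_v-q_v^{-1}(A_v-1)$.
\end{proof}

\subsection{Principal part}

The main terms come from the class $f=1$ on the left of \eqref{eq:fe} and from the constant characters on the right. For $m\in\Z$ and $1\le i\le k$, define
\begin{align*}
R^{\emptyset}_{\fd,m}&:=2\varrho\,q^{2m}\prod_{v\nmid\fd}\bigl(1+(1-q_v^{-1})(A_v-1)\bigr),\\
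R^{\{i\}}_{\fd,m}&:=2\varrho\,q^{2m}\,t_i^{2m}\,(x_i^*)^{2g-2}\,\zeta(t_i^2)\prod_v(1-q_v^{-1})\psi_{i,v}.
\end{align*}
Here $\psi_{i,v}:=1$ for $v\mid\fd$, and otherwise
\[
\psi_{i,v}:=q_v^{-1}+\bigl(1-(x_{i,v}^*)^2\bigr)A_v(\ux^{\{i\}}).
\]

These Euler products are interpreted by extracting zeta factors. From the first one we extract $\prod_{j\le l}\zeta(x_jx_l)$. For the second one, note that $\psi_{i,v}-q_v^{-1}$ is the even part of $(1+x_{i,v}^*)\prod_{j\ne i}(1-x_{j,v})^{-1}$ when $v\notin S$ and $v\nmid\fd$. We therefore extract
\begin{equation}\label{eq:extract}
\prod_{j\ne i}\zeta(x_i^*x_j)\prod_{\substack{j\le l\\ j,l\ne i}}\zeta(x_jx_l).
\end{equation}
In both cases the remaining product converges absolutely, and is $O(|\fd|^\epsilon)$, as long as the arguments of the extracted factors have absolute value at most $q^{-3/4}$.

\begin{lem}\label{lem:R}
Let $\#I\le1$. On a fixed neighborhood of $\T$ we have
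\begin{equation}\label{eq:Rshape}
R^I_{\fd,m}=q^{2m}\,\frac{H^I_\fd(\ux)}{\Pi(\ux^I)}\prod_{i\in I}t_i^{2m},
\end{equation}
where $H^I_\fd$ is holomorphic and $O(|\fd|^\epsilon)$. Moreover,
\begin{equation}\label{eq:Rsum}
\sum_{\fd}\mu(\fd)\,R^I_{\fd,n-\deg\fd}=\cC_{n,I},
\end{equation}
the sum being taken over all squarefree $\fd$.
\end{lem}

\begin{proof}
The poles of the extracted factors near $\T$ are accounted for by $\Pi(\ux^I)$. For $I=\{i\}$, the one remaining factor $1-t_i^{-2}$ of $\Pi(\ux^I)$ accounts for the poles of $\zeta(t_i^2)$. This proves \eqref{eq:Rshape}. It also shows that the sum \eqref{eq:Rsum} converges absolutely, so it can be computed place by place.

For $I=\emptyset$ the local factor of the sum is
\[
1+(1-q_v^{-1})(A_v-1)-q_v^{-2}=(1-q_v^{-1})(A_v+q_v^{-1}),
\]
as required. For $I=\{i\}$ we have $q^{-2}t_i^{-2}=q^{-1}(x_i^*)^2$, and the local factor is
\[
(1-q_v^{-1})\bigl(1-(x^*_{i,v})^2\bigr)\bigl(A_v(\ux^{\{i\}})+q_v^{-1}\bigr).
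\]
Thus the sum equals $X\,t_i^{2n}\,\cR(\ux^{\{i\}})$ times
\[
(x_i^*)^{2g-2}\,\frac{\zeta(t_i^2)}{\zeta((x_i^*)^2)}=\bigl(q(x_i^*)^2\bigr)^{1-g}=t_i^{2g-2},
\]
where we used \eqref{eq:zetafe}.
\end{proof}

Let $W(\ux)$ be a fixed polynomial divisible by $p(x_1)\cdots p(x_k)$. Then $WM_{\fd,m}$ is a polynomial. We denote by $E_{\fd,m}(\ua)$ the coefficient of $\ut^{\ua}w^m$ in
\begin{equation}\label{eq:dual}
W(\ux)\,y^{2g-2}\zeta(w')\sum_{\chi\text{ non-constant}}(w')^{n(\chi)}\prod_{v\nmid\fd}\phi_v(\chi).
\end{equation}
Put $\deg S:=\sum_{v\in S}\deg v$. The term of $\chi$ in \eqref{eq:dual} is $y^{2g-2-2n(\chi)+2\deg S}$ times a power series in $\ux'$ and $y^{-1}$. Since $\ux^{\ua}y^{2m}=(\ux')^{\ua}y^{2m-|\ua|}$, this term contributes only if
\begin{equation}\label{eq:length}
n(\chi)\le m':=\tfrac12|\ua|-m+g-1+\deg S.
\end{equation}

\begin{prop}\label{prop:principal}
For $m\ge0$ and $\ua\in\Z^k$,
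\[
(WM_{\fd,m})[\ua]=\sum_{\#I\le1}(WR^I_{\fd,m})[\ua]+E_{\fd,m}(\ua)+O\bigl(|\fd|^\epsilon q^{m+\epsilon(m+\|\ua\|)}\bigr).
\]
\end{prop}

\begin{proof}
We multiply \eqref{eq:fe} by $W$ and take the coefficient of $\ut^{\ua}w^m$. The term $2y^{2g-2}\zeta(y^{-2})$ contributes only when $m<g$, and then it contributes $O(1)$.

Next consider $2\zeta(y^2)\prod_{v\nmid\fd}C_v$, with $|t_j|=q^{-j\epsilon}$. The product converges absolutely for $|y|\le1$. In Cauchy's formula for the coefficient of $w^m$, we enlarge the circle to $|w|=q^{-1-\epsilon}$. The only pole crossed is $w=q^{-2}$, and it gives $(WR^\emptyset_{\fd,m})[\ua]$. The new integral lies within the error term.

The two constant characters contribute equally, since $y\mapsto-y$ interchanges their terms. In the region $|y|>1$, $|x_j'|<q^{-1/2}$, the product $\prod_{v\nmid\fd}\phi_v(1)$ is $\prod_j\zeta(x_j')$ times an absolutely convergent Euler product, and $\zeta(w')$ is holomorphic. The coefficient we want is thus an integral over
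\[
|x_j|=q^{-1-(j+1)\epsilon},\qquad |y|=q^\epsilon,
\]
where all $|x'_j|<1/q$. We move $y$ out to $|y|=q^{(k+2)\epsilon}$ and cross the simple poles $y=x_i^*$ for $1\le i\le k$. In the new integral we may then move every $x_j$ to $|x_j|=q^{-1/2-(k+3)\epsilon}$. This shows that it lies within the error term.

At $y=x_i^*$ we have $w^{-1}=q^2t_i^2$ and $w'=t_i^2$. For $v\nmid\fd$ we also have
\[
\phi_v(1)=q_v^{-1}+(1-x_{i,v}x_{i,v}^*)A_v+(x_{i,v}^*-x_{i,v})B_v=\psi_{i,v},
\]
because the last two terms in the middle form the even part of $(1-x_{i,v})(1+x^*_{i,v})(A_v+B_v)$. So this pole contributes the integral of $WR^{\{i\}}_{\fd,m}\,\ut^{-\ua}$ over the original torus in $\ux$.

We dilate that torus by a factor increasing from $1$ to $q^{1/2}$, and arrive at a torus of the form \eqref{eq:order}. The products $x_i^*x_j$ do not change, and $|x_jx_l|$ stays below $1/q$. So \eqref{eq:extract} has no pole on the way. The poles of $\zeta(t_i^2)$ at $x_i^2=q^{-2}$ are cancelled by $p(x_i)$. Hence the contribution is $(WR^{\{i\}}_{\fd,m})[\ua]$.
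\end{proof}

\section{Application to moments of central values}\label{sec:moments}

\subsection{A mean square estimate}

In this subsection and the next, $k=4$. We set
\[
P(x_1,x_2):=p(x_1)p(x_2)\,(x_1-x_2)(1-qx_1^2)(1-qx_1x_2)(1-qx_2^2),
\]
\[
W(\ux):=P(x_1,x_2)P(x_3,x_4),\qquad \Lambda_\chi(x_1,x_2):=P(x_1,x_2)\cL(x_1,\chi)\cL(x_2,\chi).
\]
One checks that
\begin{equation}\label{eq:Wsym}
P(x_1,x_2)=-t_1^8P(x_1^*,x_2)=-t_2^8P(x_1,x_2^*).
\end{equation}
The polynomial $\Lambda_\chi$ has real coefficients. By \eqref{eq:Lfe} and \eqref{eq:Wsym}, the number $|\Lambda_\chi[\ub]|$ for $\ub\in\Z^2$ is unchanged when either $b_i$ is replaced by $2(n(\chi)+g+3)-b_i$. Define
\[
\cM(r):=\max_{0\le n\le r}\ \max_{\ub\in\Z^2}\ q^{-2n}\sum_{n(\chi)=n}\Lambda_\chi[\ub]^2,
\]
with $\cM(r):=0$ for $r<0$. No condition at $S$ is imposed on $\chi$ here.

\begin{prop}\label{prop:bounded}
The function $\cM(r)$ is bounded.
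\end{prop}

The proof requires two lemmas. The first controls the main terms.

\begin{lem}\label{lem:kernel}
For every $I\subset\{1,2,3,4\}$, the coefficients $(W/\Pi(\ux^I))[\ua]$ are bounded, and they vanish if $|\ua|<0$. Consequently
\begin{align}
(WR^I_{\fd,m})[\ua]&\ll|\fd|^\epsilon q^{2m}&&(\#I\le1,\ m\in\Z),\label{eq:Rbound}\\
(W\cC_{n,I})[\ua]&\ll Xq^{-\delta(4n-|\ua|)}&&(\#I\ge2).\label{eq:swapbound}
\end{align}
\end{lem}

\begin{proof}
Up to a constant, $W/\Pi(\ux)$ is $p(x_1)\cdots p(x_4)$ times
\[
\frac{(t_1-t_2)(t_3-t_4)}{\prod_{j\le2<l}(1-t_jt_l)}=\frac1{(1-t_1t_3)(1-t_2t_4)}-\frac1{(1-t_1t_4)(1-t_2t_3)}.
\]
Each fraction on the right is a product of two geometric series in disjoint sets of variables. So it has bounded coefficients in every region of expansion. By \eqref{eq:Wsym}, the same holds for $W/\Pi(\ux^I)$. In the region \eqref{eq:order}, the inverse of each factor of $\Pi(\ux^I)$ expands in monomials of total degree at least zero. This gives the vanishing.

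Now \eqref{eq:Rbound} follows from \eqref{eq:Rshape} and Lemma \ref{lem:cauchy} (i). By \eqref{eq:recipe} and \eqref{eq:RA}, a coefficient $\cA(\ux^I)[\ub]$ can contribute to \eqref{eq:swapbound} only if $|\ub|\le|\ua|-4N$. These coefficients decay exponentially in $\|\ub\|$, which gives \eqref{eq:swapbound}.
\end{proof}

The second lemma controls the dual sum. The point is that the Euler products in \eqref{eq:dual} vanish along $qx_i'x_j'=1$, and so they supply the factors of $P$ which $W(\ux)$ does not.

\begin{lem}\label{lem:dual}
With $m'$ as in \eqref{eq:length}, we have $E_{\fd,m}(\ua)\ll|\fd|^\epsilon q^{|\ua|/2}\cM(m')$.
\end{lem}

\begin{proof}
Suppose that $|x_i'|\le q^{-9/20}$ and $|y|\ge q^{9/20}$. Then $|x_i|\le q^{-9/10}$ and $|w'|\le q^{-19/10}$. For $v\notin S$,
\[
\phi_v(\chi)=O(q_v^{-9/5})+\begin{cases}
1-\sum_{i\le j}x'_{i,v}x'_{j,v}&\text{if }v\mid\fm_\chi,\\[2pt]
1+\chi(v)\sum_ix'_{i,v}&\text{if }v\nmid\fm_\chi.
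\end{cases}
\]
In both cases it follows that
\[
\phi_v(\chi)\prod_i\bigl(1-\chi(v)x'_{i,v}\bigr)\prod_{i\le j}\bigl(1-x'_{i,v}x'_{j,v}\bigr)^{-1}=1+O(q_v^{-27/20}).
\]
Hence, for non-constant $\chi$, we have in this region
\[
\prod_{v\nmid\fd}\phi_v(\chi)=G_\chi\prod_i\cL(x_i',\chi)\prod_{i\le j}\zeta(x_i'x_j')^{-1}
\]
with a holomorphic function $G_\chi$. In particular, $E_{\fd,m}(\ua)$ may be computed on the torus
\[
\T':\qquad |x_1'|=\dots=|x_4'|=q^{-1/2},\qquad |y|=q^{1/2}.
\]
On a fixed neighborhood of $\T'$ we have $G_\chi\ll|\fd|^\epsilon$, uniformly in $\chi$.

The term of $\chi$ in \eqref{eq:dual} can now be written as
\[
(w')^{n(\chi)}\,\Lambda_\chi(x_1',x_2')\,\Lambda_\chi(x_3',x_4')\,H_\chi,
\]
\[
H_\chi:=y^{2g-2}\zeta(w')\,G_\chi\,\frac{W(\ux)}{W(\ux')}\prod_{i\le j}\zeta(x_i'x_j')^{-1}.
\]
The factors $x_1'-x_2'$ and $x_3'-x_4'$ of $W(\ux')$ cancel against $W(\ux)$, up to powers of $y$. The factors $1-qx_i'x_j'$ cancel against the zeros of $\zeta(x_i'x_j')^{-1}$. The factors $p(x_i')$ have no zeros near $\T'$. So $H_\chi$ is holomorphic and $O(|\fd|^\epsilon)$ on a fixed neighborhood of $\T'$.

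By Cauchy's inequality, the Fourier coefficient of $H_\chi$ on $\T'$ with index $\ub$ in $\ux'$ and index $l$ in $y$ is $O(|\fd|^\epsilon q^{-\delta\|\ub\|-\delta|l|})$. Only $l=2m-|\ua|+2n(\chi)$ contributes to $E_{\fd,m}(\ua)$. On $\T'$ we have $|w|=1$, $|w'|=q^{-2}$ and $|\ut^{-\ua}|=q^{|\ua|/2}$. Therefore
\begin{multline*}
E_{\fd,m}(\ua)\ll|\fd|^\epsilon q^{|\ua|/2}\sum_{0\le r\le m'}\ \sum_{\ub\in\Z^4}q^{-\delta\|\ub\|-\delta\left|2m-|\ua|+2r\right|}\\
\times q^{-2r}\sum_{n(\chi)=r}\bigl|\Lambda_\chi[a_1-b_1,a_2-b_2]\,\Lambda_\chi[a_3-b_3,a_4-b_4]\bigr|.
\end{multline*}
The second line is at most $\cM(m')$ by the Cauchy--Schwarz inequality, and the remaining sums are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We apply the preceding results with $S=\emptyset$ and $\fd=0$. Fix $r\ge0$, and choose $n\le r$ and $\ub$ at which the maximum $\cM:=\cM(r)$ is attained. By symmetry we may assume $0\le b_i\le n+g+3$. Let $j\ge3g+6$ be an integer, and put
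\[
m:=n+j,\qquad \ua:=(b_1,b_2,b_1,b_2).
\]
Then $|\ua|/2\le2n+2g+6$ and $m'\le n$. Proposition \ref{prop:principal}, \eqref{eq:Rbound} and Lemma \ref{lem:dual} give
\begin{equation}\label{eq:upper}
(WM_{0,m})[\ua]\le c_0\,q^{2n}\bigl(q^{2j}+\cM\bigr),
\end{equation}
where $c_0$ depends only on $F$.

On the other hand,
\[
(WM_{0,m})[\ua]=\sum_{\deg\fm=m}\ \sum_{\fm_\chi\le\fm}\Lambda_\chi^\fm[\ub]^2,
\]
where $\Lambda_\chi^\fm$ is $\Lambda_\chi$ with the Euler factors at the places of $\fm$ removed. All terms are non-negative. We keep only those with $n(\chi)=n$ and $\fm=\fm_\chi+v$, where $v$ is a place of degree $j$. For these,
\[
\Lambda_\chi^\fm=\Lambda_\chi\cdot\bigl(1-\chi(v)q^{-j/2}t_1^j\bigr)\bigl(1-\chi(v)q^{-j/2}t_2^j\bigr).
\]
Since $q^{j/2}\ge8$, the triangle inequality gives, for each $v$,
\[
\Bigl(\sum_{n(\chi)=n}\Lambda_\chi^{\fm_\chi+v}[\ub]^2\Bigr)^{1/2}\ge\bigl(1-3q^{-j/2}\bigr)q^n\cM^{1/2}\ge\tfrac12q^n\cM^{1/2}.
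\]

Let $\pi_j$ be the number of places of degree $j$. Comparing with \eqref{eq:upper}, we get $\frac14\pi_j\cM\le c_0(q^{2j}+\cM)$. Since $\pi_j\to\infty$, we can fix $j$, depending only on $F$, with $\pi_j\ge8c_0$. Then $\cM(r)\le q^{2j}$ for all $r$.
\end{proof}

\subsection{The fourth moment}

We first deduce the bound
\begin{equation}\label{eq:trivial}
(WM_{\fd,m})[\ua]\ll|\fd|^\epsilon q^{2m}.
\end{equation}
Write $\fm=\fm_\chi+\fb$ in the definition of $M_{\fd,m}$. After multiplication by $W$, each term is either zero or
\[
\Lambda_\chi(x_1,x_2)\,\Lambda_\chi(x_3,x_4)\prod_{v\mid\fd+\fb}\ \prod_i\bigl(1-\chi(v)x_{i,v}\bigr).
\]
The coefficients of the last product are dominated by those of $\prod_{v\mid\fd+\fb}\prod_i(1+t_{i,v})$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:bounded}, the left side of \eqref{eq:trivial} is $O(\sum_\fb16^{\omega(\fd+\fb)}q^{2m}|\fb|^{-2})$. This proves \eqref{eq:trivial}.

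\begin{proof}[Proof of Theorem \ref{thm:four}]
Put $\cD:=W\cdot(M_n-\cC_n)$. We claim that
\begin{equation}\label{eq:claim}
\cD[\ua]\ll Xq^{-\delta\nu},\qquad \nu:=\sum_{i=1}^4|N+4-a_i|.
\end{equation}
By \S\ref{sec:recipe} and \eqref{eq:Wsym}, the function $\cD\prod_it_i^{-N-4}$ changes sign under each inversion $t_i\mapsto t_i^{-1}$. So we may assume that $a_i\le N+4$ for all $i$, and then $|\ua|=4n-\nu+O(1)$. By \eqref{eq:crude} and Lemma \ref{lem:cauchy} (i), the claim holds when $\nu\ge c_1n$ for a sufficiently large constant $c_1$. Thus we may also assume $\nu<c_1n$.

The terms $\cC_{n,I}$ with $\#I\ge2$ satisfy the claimed bound by \eqref{eq:swapbound}. We expand $M_n$ by \eqref{eq:sieve}, and the other terms $\cC_{n,I}$ by \eqref{eq:Rsum}. Let $J:=\min(n,\lfloor\nu/4\rfloor)$. For $\deg\fd\le J$ we use Proposition \ref{prop:principal}, Lemma \ref{lem:dual} and Proposition \ref{prop:bounded}. For $\deg\fd>J$ we use \eqref{eq:trivial} and \eqref{eq:Rbound}. The total is
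\[
\ll\sum_{\deg\fd\le J}|\fd|^\epsilon\Bigl(Xq^{-\nu/2}+\frac{X^{1/2+\epsilon}}{|\fd|}\Bigr)+\sum_{\deg\fd>J}\frac{X}{|\fd|^{2-\epsilon}}\ll Xq^{-\nu/5}+X^{3/5}.
\]
Since $\nu<c_1n$, this proves \eqref{eq:claim}.

Summing the Laurent series, we see that $\cD\prod_it_i^{-N-4}\ll X$ on a fixed neighborhood of $\T$. The function $(M_n-\cC_n)\prod_it_i^{-N}$ is holomorphic there, and $W$ does not depend on $n$. By Lemma \ref{lem:cauchy} (ii), this function is $O(X)$ on $\T$.
\end{proof}

\begin{remark}\label{rem:limit}
By \eqref{eq:claim}, the error term comes from the coefficients with all $a_i$ close to $n$. For these, \eqref{eq:Lfe} and Theorem \ref{thm:fe} both return a sum of the original length. This is why the constant term of $P_4$ is out of reach. For $k\ge5$ the dual sum is longer than the original one.
\end{remark}

\subsection{The second and third moments}

\begin{proof}[Proof of Theorem \ref{thm:low}]
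We now take $W:=p(x_1)\cdots p(x_k)$, which has no zeros on $\T$, and again put $\cD:=W\cdot(M_n-\cC_n)$. The function $\cD\prod_it_i^{-N-2}$ is invariant under each inversion. By \eqref{eq:crude}, the coefficients with $\|\ua\|\ge c_1n$ contribute $O(1)$ in total, for a large constant $c_1$. So it is enough to prove
\[
\cD[\ua]\ll X^{\theta_k+\epsilon}\qquad\text{when }|\ua|\le k(N+2)\text{ and }\|\ua\|<c_1n.
\]

For such $\ua$, formula \eqref{eq:Rshape} gives
\begin{equation}\label{eq:Rlow}
(WR^I_{\fd,n-\deg\fd})[\ua]\ll X^{1+\epsilon}|\fd|^{-2+\epsilon}.
\end{equation}
Combining \eqref{eq:sieve}, \eqref{eq:Rsum} and Proposition \ref{prop:principal}, and using \eqref{eq:Rlow} for $\deg\fd>n$, we obtain
\begin{equation}\label{eq:lowsplit}
\cD[\ua]=\sum_{j=0}^nE_j-\sum_{\#I\ge2}(W\cC_{n,I})[\ua]+O(X^{1/2+\epsilon}),
\end{equation}
where $E_j:=\sum_{\deg\fd=j}\mu(\fd)E_{\fd,n-j}(\ua)$.

\medskip\noindent
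{\bf The dual sums.}
Put $\beta:=0$ if $g=0$, and $\beta:=\frac12$ if $g>0$. The sum $\sum_{\deg\fd=j}\mu(\fd)\prod_{v\nmid\fd}\phi_v(\chi)$ is the coefficient of $z^j$ in
\begin{equation}\label{eq:zseries}
\prod_v\bigl(\phi_v(\chi)-z_v\bigr)=\frac1{\zeta(z)}\prod_v(1+u_v),\qquad u_v:=\frac{\phi_v(\chi)-1}{1-z_v}.
\end{equation}
For $|x_i'|\le q^{-1/2-\epsilon}$, $|y|\ge q^{1/2}$, $|z|\le q^{-\beta-\epsilon}$ and $v\notin S$, we have
\[
u_v=\frac{\chi(v)}{1-z_v}\sum_ix'_{i,v}+O(q_v^{-1-2\epsilon}).
\]
The coefficient of $\chi(v)$ depends only on $\deg v$. By \eqref{eq:weil}, the product taken in order of degree therefore converges in this region for non-constant $\chi$, and $1/\zeta(z)$ is bounded there.

By \eqref{eq:length}, only characters with $n(\chi)\ll n$ contribute. For them, \eqref{eq:weil} gives
\[
\log\Bigl|\prod_{v\notin S}(1+u_v)\Bigr|\le O\Bigl(1+\sum_{l\ge1}q^{-(1/2+\epsilon)l}\min(q^l,nq^{l/2})\Bigr)=O(n^{1-2\epsilon}).
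\]
So \eqref{eq:zseries} is $O(X^\epsilon)$ on the torus $|x_i'|=q^{-1/2-\epsilon}$, $|y|=q^{1/2}$, $|z|=q^{-\beta-\epsilon}$. There $|w|=1$ and $|w'|=q^{-2}$. Cauchy's inequality and \eqref{eq:count} give
\begin{equation}\label{eq:Ej}
E_j\ll X^\epsilon q^{\beta j+|\ua|/2}\ll q^{\beta j}X^{k/4+\epsilon}.
\end{equation}
This is sufficient when $g=0$.

For $g>0$ we need a second bound. The same use of \eqref{eq:weil} gives $p(x)\cL(x,\chi)\ll X^\epsilon$ for $|x|=q^{-1/2-\epsilon}$ and $n(\chi)\le n$. Hence $(WM_{\fd,n-\deg\fd})[\ua]\ll X^{1+\epsilon}|\fd|^{-2}$ for $\deg\fd\le n$. By Proposition \ref{prop:principal} and \eqref{eq:Rlow}, it follows that $E_j\ll X^{1+\epsilon}q^{-j}$. Together with \eqref{eq:Ej}, this yields
\[
E_j\ll X^\epsilon\bigl(q^{j/2}X^{k/4}\bigr)^{2/3}\bigl(Xq^{-j}\bigr)^{1/3}=X^{(k+2)/6+\epsilon}.
\]

\medskip\noindent
{\bf The terms with $\#I\ge2$.}
Suppose that the torus \eqref{eq:order} can be moved, without crossing a pole of $\cR(\ux^I)$, to one on which all $|t_i|$ are arbitrarily close to $q^{-\sigma}$. Then
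\begin{equation}\label{eq:sigma}
(W\cC_{n,I})[\ua]\ll X^{1+\epsilon}q^{-\sigma(2\#I-k)n}.
\end{equation}
For $\#I=k=3$, formula \eqref{eq:RA} allows $\sigma=\frac16$, and we get $O(X^{3/4+\epsilon})$.

Let $\#I=2$. Denote the two inverted variables by $\xi_1,\xi_2$ and the remaining one by $\xi_3$, with $\xi_3=0$ if $k=2$. For $v\notin S$,
\[
A_v(\ux^I)=\frac{1+\xi_{1,v}\xi_{2,v}+\xi_{3,v}(\xi_{1,v}+\xi_{2,v})}{\prod_i(1-\xi_{i,v}^2)}.
\]
Here $|\xi_1|$ and $|\xi_2|$ are close to $q^{-1/2+\sigma}$, and $|\xi_3|$ is zero or close to $q^{-1/2-\sigma}$. It follows that $\cR(\ux^I)$ is
\[
\frac{\zeta(\xi_1\xi_2)}{\zeta(\xi_1^2\xi_2^2)}\,\zeta(\xi_1\xi_3)\,\zeta(\xi_2\xi_3)\prod_i\zeta(\xi_i^2)
\]
times an Euler product with factors $1+O(q_v^{-2+2\sigma+\epsilon})$, which converges absolutely for $\sigma<\frac12$.

As $\sigma$ increases in $(0,\frac12)$, we meet no pole of the zeta factors in the numerator. The denominator has no zero for $\sigma<\frac38$, and it has none at all if $g=0$. So we may take $\sigma=\frac12-\epsilon$ if $g=0$, and $\sigma=\frac13$ if $g>0$. In both cases the right side of \eqref{eq:sigma} is $O(X^{\theta_k+\epsilon})$.

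Inserting these estimates into \eqref{eq:lowsplit} completes the proof.
\end{proof}

\end{document}
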